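\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\bias}{\mathsf{bias}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator*{\Exp}{\mathbb{E}}
\DeclareMathOperator*{\avg}{avg}

\title{Optimal Non-Adaptive Approximation for\\ Unconstrained Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how well a nonnegative submodular function on $n$ elements can be maximized when all value queries must be made at once. The answer is $\alpha=2\sqrt{39}-12\approx0.489996$. For every $\eps>0$, (i) $O(n/\eps^2)$ non-adaptive queries suffice to output a set whose expected value is at least $\alpha-\eps$ times the maximum; and (ii) a non-adaptive algorithm with ratio $\alpha+\eps$ must make $2^{\Omega(n)}$ queries.

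The problem goes back to [Feige, Mirrokni, Vondr\'ak FOCS~2007], who gave a non-adaptive $1/3$-approximation and proved that even fully adaptive algorithms cannot pass $1/2$. Our result shows that all rounds after the first are together worth only about $0.01$. We obtain it by carrying the bias method, developed for streaming constraint satisfaction in [Chou, Golovnev, Velusamy FOCS~2020], over to value oracles. The algorithm estimates a bias for each element, turns it into a probability, and rounds all these probabilities to one randomly shifted grid.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

A set function $f\colon 2^{[n]}\to\mathbb{R}_{\geq0}$ is \emph{submodular} if the gain from adding an element to a set can only shrink as the set grows. \emph{Unconstrained submodular maximization} asks for a set on which $f$ is as large as possible. It includes \textsf{Max-CUT} and \textsf{Max-DICUT}, and it is a subroutine of many algorithms for constrained problems. The function is accessed through value queries, and we write $\opt=\max_S f(S)$.

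With polynomially many queries the best approximation ratio is $1/2$. Feige, Mirrokni and Vondr\'ak~\cite{FMV11} proved that a better ratio needs exponentially many queries, and the double greedy algorithm of Buchbinder, Feldman, Naor and Schwartz~\cite{BFNS15} attains it. Double greedy is sequential. When queries can run in parallel, the natural cost is the number of \emph{rounds} of queries~\cite{BS18}. Following~\cite{CFK19,ENV18,LLV20}, Ene and Nguyen~\cite{EN26} recently showed that the worst-case number of rounds needed for ratio $1/2-\eps$ is $\Theta(\log(1/\eps))$.

This paper is about a single round. A \emph{non-adaptive} algorithm chooses a list of sets, possibly at random, receives their values, and outputs a set, which need not be on the list. It is a $\beta$-approximation if the expected value of its output is at least $\beta\cdot\opt$ for every nonnegative submodular $f$. The model was introduced for this problem in~\cite{FMV11}. That paper shows that a uniformly random set is a $1/4$-approximation, and that $1/4$ is optimal if the output must be one of the queried sets. It also shows that an algorithm free of this restriction can reach $1/3$.

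What is the best ratio of a non-adaptive algorithm? This question has been left by~\cite{FMV11} since 2007, and it is asked explicitly in the recent preprint~\cite{NA26}.

\subsection{Our contribution}

We answer the question exactly.

\begin{theorem}\label{thm:main}
Let $\alpha=2\sqrt{39}-12$. For every $\eps>0$, there is a non-adaptive $(\alpha-\eps)$-approximation for unconstrained submodular maximization that makes $O(n/\eps^2)$ value queries. Conversely, for every $\eps>0$, every non-adaptive $(\alpha+\eps)$-approximation makes $2^{\Omega(n)}$ value queries.
\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
Access to $f$ & Tight ratio & Reference\\ \hline
One round, output is a queried set & $1/4$ & \cite{FMV11}\\ \hline
One round & $2\sqrt{39}-12\approx0.489996$ & Theorem~\ref{thm:main}\\ \hline
Any number of rounds & $1/2$ & \cite{FMV11,BFNS15}\\ \hline
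\end{tabular}
\caption{Optimal ratios with polynomially many queries, up to an additive $\eps$. For the middle row, \cite{FMV11} gives the range $[1/3,1/2]$.}
\label{table:results}
\end{table}

\paragraph{Discussion.}
The threshold is sharp in the number of queries. Linearly many suffice just below $\alpha$, and exponentially many are needed just above it.

The optimal algorithm uses little of what one round can reveal. It looks only at the marginal value of each single element with respect to random sets of various densities. Apart from one shared random number, the decision on an element depends only on that element's own marginals. By the lower bound, querying interactions between pairs or larger groups cannot improve the worst-case ratio.

The hard functions are small perturbations of directed cut functions. So the additional freedom of an arbitrary submodular function does not lower the ratio. Proving this is the main difficulty in the analysis of the algorithm.

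The guarantee is in expectation, as in~\cite{FMV11}. A non-adaptive algorithm cannot evaluate its own output, so the usual amplification by repetition would cost a second round.

\subsection{Related Work}

\paragraph{Value oracle setting.}
Chen, Feldman and Karbasi~\cite{CFK19} and Ene, Nguyen and Vladu~\cite{ENV18} gave $(1/2-\eps)$-approximations in $\widetilde O(1/\eps)$ rounds. Li, Liu and Vondr\'ak~\cite{LLV20} refined the analysis for functions on which a random set does badly. The algorithm of~\cite{EN26} uses $O(\log(1/\eps))$ rounds on every run and a constant number in expectation. The lower bound in~\cite{EN26} implies that no fixed number of rounds reaches $1/2$. Fixed families of sets that contain a good solution for every $f$ are studied in~\cite{CUV26,AUV26}.

The closest work is~\cite{NA26}, which is devoted to the non-adaptive model. We have seen only the opening of that paper, so we do not quote its bounds or compare techniques with it. Since the two halves of Theorem~\ref{thm:main} meet, no algorithm or barrier for randomized non-adaptive algorithms can have a better constant.

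\paragraph{Bias-based algorithms.}
The bias of a variable in a constraint satisfaction problem is the imbalance between its positive and negative occurrences. Guruswami, Velingker and Velusamy~\cite{GVV17} used it to approximate \textsf{Max-DICUT} in a stream. Chou, Golovnev and Velusamy~\cite{CGV20} showed that it determines the optimal small-space streaming ratio of every Boolean \textsf{Max-2CSP}, and~\cite{CGSV24} extends this to sketches for all CSPs. Feige and Jozeph~\cite{FJ15} studied \emph{oblivious} algorithms for \textsf{Max-DICUT}, which place each vertex independently according to a fixed function of its bias. The best ratio of such an algorithm is at most $0.4889$~\cite{HSV24}. That bound does not cover our algorithm, because our elements share a random shift.

\subsection{Techniques}

\paragraph{Non-adaptive algorithm.}
Our starting point is the central idea of~\cite{CGV20}. An earlier algorithm took the better of a uniform assignment and the greedy assignment that follows the signs of the biases. It is better to toss, for each variable, a coin that is \emph{tilted} towards its bias. The tilt gains linearly and loses quadratically, and optimizing it gives the tight ratio. The $1/3$-approximation of~\cite{FMV11} also chooses between a uniform set and a greedy one, so it invites the same improvement.

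Two new ingredients are needed to reach the optimum. The first is a shared random grid. Each element $i$ gets a tilt $\theta_i\in[-d,d]$, where $d=\alpha/2$. We round the probabilities $1/2+\theta_i$ to a randomly shifted grid of spacing $d$. In a cut function, an edge rewards the \emph{square} of the difference between the probabilities of its ends. If two tilts differ by $\Delta\leq d$, then after rounding this square has expectation $d\Delta$ rather than $\Delta^2$. The reward is now linear in $\Delta$, as is the extra weight that the bias can give to the optimal cut. The price is the variance $d^2/12$ of the rounding, and balancing the two effects gives the equation $d=1/4-d^2/12$.

The second ingredient handles general functions. The bias of an element is now a whole curve $g_i(p)$, its expected marginal with respect to a random set of density $p$. For cut functions this curve is a line. In general it can be any nonincreasing curve, and the direct analysis loses on curves that bend. We prove that in the key inequality each $g_i$ may be replaced by its convex envelopes, simultaneously for all elements (Lemma~\ref{lem:envelope}). This recovers the loss (Lemma~\ref{lem:average}).

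\paragraph{Hardness result.}
As in~\cite{CGV20}, the hard instance is a hidden bipartition with a planted bias. As in~\cite{FJ15}, elements with equal bias lie on both sides of the optimal cut. One round reveals the bias of each element and nothing else, so the output can only be a function of the biases. We draw the biases of the two ends of an edge independently from a random window. This makes the value of such an output a concave quadratic, which we maximize by completing a square. To hide everything except the biases we use the smoothing method of~\cite{FMV11,Von13}. Instances that reveal one layer of structure per round appear in~\cite{BS18,LLV20}.

\subsection{Structure}

Section~\ref{sec:prelims} defines the bias and collects standard tools. Section~\ref{sec:ub} presents and analyzes the algorithm. Section~\ref{sec:lb} proves the lower bound, given three properties of the hard instance that are verified in Section~\ref{sec:gap}. Section~\ref{sec:theorem} assembles Theorem~\ref{thm:main}.

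\section{Preliminaries}\label{sec:prelims}

We write $a^+=\max(a,0)$ and $a^-=\max(-a,0)$. The indicator vector of a set $S$ is $\one_S$, and $\one=\one_{[n]}$. Inequalities between vectors, and the operations $\vee$ and $\wedge$, are coordinatewise. The average of a function $g$ over an interval $J$ is $\avg_J g$. Throughout,
\[
d=\sqrt{39}-6,\qquad \alpha=2d,\qquad \ell=\frac{1-d}2,\qquad h=\frac{1+d}2 .
\]
We have $0.244<d<0.245$, $\ \ell+h=1$, $\ h-\ell=d$, and
\begin{equation}\label{eq:d}
d=\frac14-\frac{d^2}{12}.
\end{equation}

The marginal of element $i$ is $\Delta_i(S)=f(S\cup\{i\})-f(S\setminus\{i\})$. Submodularity says that it is nonincreasing in $S$. For $x\in[0,1]^n$, the random set $R(x)$ contains each $i$ independently with probability $x_i$. The \emph{multilinear extension} of $f$ is $F(x)=\Exp f(R(x))$. It satisfies $0\leq F\leq\opt$ and $\partial_iF(x)=\Exp\Delta_i(R(x))$.

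\begin{proposition}[see~\cite{CCPV11}]\label{prop:F}
All second partial derivatives of $F$ are nonpositive. Consequently $\nabla F$ is nonincreasing, $F$ is concave along every nonnegative direction, and $F(x)+F(y)\geq F(x\vee y)+F(x\wedge y)$.
\end{proposition}

For $p\in[0,1]$ put
\[
\varphi(p)=F(p\one),\qquad g_i(p)=\partial_iF(p\one).
\]
Each $g_i$ is a nonincreasing polynomial on $[0,1]$. Integrating $\nabla F$ along the segment from $x$ to $y$ gives
\begin{align}
F(y)-F(x)&\leq\textstyle\sum_i(y_i-x_i)\,g_i(p)&&\text{if }p\one\leq x\leq y,\label{eq:above}\\
F(y)-F(x)&\geq\textstyle\sum_i(y_i-x_i)\,g_i(p)&&\text{if }x\leq y\leq p\one.\label{eq:below}
\end{align}

Our notion of bias averages $g_i$ over the interval $[\ell,h]$, extended in the direction of a proposed tilt.

\begin{definition}[Bias]\label{def:bias}
For $\theta\in[-d,d]$, let $J(\theta)=[\ell-\theta^-,\,h+\theta^+]$, an interval of length $d+|\theta|$. The \emph{bias} of element $i$ at tilt $\theta$ is
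\[
\bias_i(\theta)=\avg_{J(\theta)}g_i .
\]
\end{definition}

We use two probabilistic inequalities.

\begin{lemma}[Hoeffding~\cite{Hoe63}]\label{lem:hoeffding}
Let $S\subseteq U$ be finite sets, and let $T$ be a uniformly random subset of $U$ of size $m$. Then $|S\cap T|/m$ differs from $|S|/|U|$ by more than $\delta$ with probability at most $2e^{-2\delta^2m}$.
\end{lemma}

\begin{lemma}[Doob's maximal inequality]\label{lem:doob}
If $X_1,\dots,X_N$ are independent with mean zero, then $\Exp\max_k|X_1+\dots+X_k|\leq2\big(\sum_k\Exp X_k^2\big)^{1/2}$.
\end{lemma}

\subsection{Convex functions}

\begin{proposition}\label{prop:cheb}
Let $\gamma$ be a bounded convex function on an interval $J$. Let $q$ be a bounded function on $J$ that is symmetric about the midpoint and nonincreasing in the distance from it. Then $\avg_J(q\gamma)\leq\avg_J q\cdot\avg_J\gamma$.
\end{proposition}
\begin{proof}
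Let $m$ be the midpoint. For $s\geq0$, the function $\gamma(m+s)+\gamma(m-s)$ is nondecreasing and $q(m+s)$ is nonincreasing. Apply Chebyshev's integral inequality.
\end{proof}

For $0\leq w\leq z\leq1$, let $\Gamma_i(z,w)$ be the value at $w$ of the \emph{convex envelope} of $g_i$ on $[0,z]$, that is, of its largest convex minorant on this interval.

\begin{proposition}\label{prop:env}
The envelopes have the following properties.
\begin{enumerate}
\item $\Gamma_i(z,w)\leq g_i(w)$, with equality if $w\in\{0,z\}$.
\item $\Gamma_i(z,\cdot)$ is affine on every open interval on which it is strictly below $g_i$.
\item $\Gamma_i(z,w)$ is nonincreasing in $z$ and continuous in $(z,w)$.
\end{enumerate}
\end{proposition}
\begin{proof}
The first two items are standard for continuous functions, and monotonicity in $z$ is immediate. Let $g_i$ be $L$-Lipschitz. Then so is $\Gamma_i(z,\cdot)$. For $z'>z$, extend $\Gamma_i(z,\cdot)$ to $[0,z']$ with slope $L$ and subtract $2L(z'-z)$. The result is a convex minorant of $g_i$ on $[0,z']$, so $\Gamma_i(z',w)\geq\Gamma_i(z,w)-2L(z'-z)$.
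\end{proof}

\section{Non-Adaptive Algorithm}\label{sec:ub}

We first state two lemmas, one on rounding and one on estimation, and derive the algorithm from them. Their proofs occupy the rest of the section.

\subsection{Algorithm for submodular maximization}

Given tilts $\theta\in[-d,d]^n$ and a shift $t\in[\ell,h]$, define
\[
P_t=\{i: t<\ell+\theta_i\},\qquad M_t=\{i: t>h+\theta_i\},\qquad x(\theta,t)=t\one+d\one_{P_t}-d\one_{M_t}.
\]
The sets $P_t$ and $M_t$ are disjoint, and $x(\theta,t)\in[0,1]^n$. Its $i$th coordinate is a point of the grid $t+d\mathbb{Z}$ nearest to $1/2+\theta_i$. In this section $\Exp_t$ denotes expectation over a uniform $t\in[\ell,h]$.

\begin{lemma}\label{lem:round}
Let $Y\subseteq[n]$, and put $\chi_i=1$ for $i\in Y$ and $\chi_i=-1$ otherwise. For every $\theta\in[-d,d]^n$,
\[
\Exp_t F(x(\theta,t))\ \geq\ \alpha\, f(Y)+\sum_{i=1}^n(\theta_i-d\chi_i)\,\bias_i(\theta_i).
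\]
\end{lemma}

The algorithm does not know the optimal set $Y$. It can nevertheless make every term of the sum nonnegative, by moving each tilt until its bias vanishes or it reaches $\pm d$. It remains to estimate the biases.

Split $[\ell-d,h+d]$ into $N$ cells of equal length, with midpoints $p_1,\dots,p_N$. Draw independent sets $R_k\sim R(p_k\one)$, and let $\widehat g_i(p)=\Delta_i(R_k)$ for $p$ in the $k$th cell. Let $\err_i$ be the supremum of $|\int_J(\widehat g_i-g_i)|$ over all intervals $J\subseteq[\ell-d,h+d]$.

\begin{lemma}\label{lem:estimate}
$\Exp\sum_i\err_i\leq144\,\opt/\sqrt N$.
\end{lemma}

\begin{algorithm}[ht]
\caption{Non-adaptive $(\alpha-\eps)$-approximation}\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{Input:} a value oracle for $f$, and an error parameter $\eps\in(0,1)$.
\State Let $N=\lceil(144/\eps)^2\rceil$ and draw $R_1,\dots,R_N$.
\State In one round, query every $R_k$ and every set that differs from some $R_k$ in one element.
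\For{$i\in[n]$}
\State Let $b_i(\theta)=\avg_{J(\theta)}\widehat g_i$, a continuous function of $\theta\in[-d,d]$.
\If{$b_i(d)\geq0$} $\theta_i\gets d$
\ElsIf{$b_i(-d)\leq0$} $\theta_i\gets-d$
\Else\ let $\theta_i$ be a zero of $b_i$.
\EndIf
\EndFor
\State Draw $t$ uniformly from $[\ell,h]$.
\Statex \textbf{Output:} a sample of $R(x(\theta,t))$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
Algorithm~\ref{alg:main} makes $O(n/\eps^2)$ non-adaptive queries, and its output has expected value at least $(\alpha-\eps)\,\opt$.
\end{theorem}
\begin{proof}
The algorithm makes at most $N(n+1)$ queries, and they determine all the $\widehat g_i$. In the last branch we have $b_i(d)<0<b_i(-d)$, so a zero exists.

Let $Y$ be an optimal set. In all three branches $(\theta_i-d\chi_i)\,b_i(\theta_i)\geq0$. Since $|\theta_i-d\chi_i|\leq d+|\theta_i|$, which is the length of $J(\theta_i)$, we get
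\[
(\theta_i-d\chi_i)\,\bias_i(\theta_i)\ \geq\ (\theta_i-d\chi_i)\big(\bias_i(\theta_i)-b_i(\theta_i)\big)\ \geq\ -\err_i .
\]
By Lemma~\ref{lem:round}, the expected value of the output given $R_1,\dots,R_N$ is at least $\alpha\,\opt-\sum_i\err_i$. Now apply Lemma~\ref{lem:estimate}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:round}}

Fix $Y$. For $y\in[0,1]^Y$ and $w\in[0,1]$, let $F(y;w)$ be the value of $F$ at the point that equals $y$ on $Y$ and $w$ on every other coordinate. It is concave in $w$. In particular, since $f$ is nonnegative,
\begin{equation}\label{eq:edge}
F(\one;w)\geq(1-w)f(Y).
\end{equation}
If all $y_i\geq w$, then \eqref{eq:above} shows that lowering the coordinates in $Y$ from $1$ to $y_i$ costs at most $\sum_{i\in Y}(1-y_i)g_i(w)$. The next lemma improves this bound by putting the envelopes in place of $g_i$.

\begin{lemma}\label{lem:envelope}
If $w\leq y_i$ for all $i\in Y$, then
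\[
F(y;w)\geq(1-w)f(Y)-\sum_{i\in Y}\int_{y_i}^1\Gamma_i(z,w)\,\mathrm dz .
\]
\end{lemma}

For $t\in[\ell,h]$ define
\[
\lambda(t)=\frac{h-t}4,\qquad
\overline\Gamma_i(t)=\avg_{z\in[t,1]}\Gamma_i(z,t),\qquad
\widetilde g_i(t)=\lambda(t)\,g_i(t)+(1-\lambda(t))\,\overline\Gamma_i(t).
\]
The following lemma compares two intervals with the same midpoint. If $g_i$ is affine, it is an equality.

\begin{lemma}\label{lem:average}
For every $i$ and every $\theta\in[0,d)$, we have $\avg_{[\ell+\theta,h]}\widetilde g_i\leq\bias_i(\theta)$.
\end{lemma}

These two lemmas are proved in Sections~\ref{sec:envelope} and~\ref{sec:average}. We use them to bound the effect of the upward moves alone.

\begin{lemma}\label{lem:up}
For every $\theta\in[-d,d]^n$,
\[
\Exp_t F(t\one+d\one_{P_t})\geq\Exp_t[(1-t)\varphi(t)]+d\,f(Y)
-\sum_{i\in Y}(d-\theta_i^+)\,\bias_i(\theta_i^+)+\sum_{i\notin Y}\int_h^{h+\theta_i^+}g_i .
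\]
\end{lemma}
\begin{proof}
Fix $t$ and write $v=t\one+d\one_{P_t\cap Y}$. By \eqref{eq:below},
\begin{equation}\label{eq:outside}
F(t\one+d\one_{P_t})\geq F(v)+d\sum_{i\in P_t\setminus Y}g_i(t+d).
\end{equation}
Let $\psi(w)=\varphi(w)/(1-w)$, and let $\widehat\psi$ be the least concave majorant of $\psi$ on $[\ell,h]$. We bound $F(v)$ in two ways.

\paragraph{First bound.}
Concavity along $\one_{P_t\cap Y}$ gives
\[
F(v)\geq\Big(1-\frac d{1-t}\Big)\varphi(t)+\frac d{1-t}\,F\big(t\one+(1-t)\one_{P_t\cap Y}\big).
\]
Apply Lemma~\ref{lem:envelope} to the last term, with $w=t$, with $y_i=1$ on $Y\cap P_t$, and with $y_i=t$ on $Y\setminus P_t$. We obtain
\begin{equation}\label{eq:first}
F(v)\geq(1-t-d)\,\psi(t)+d\,f(Y)-d\sum_{i\in Y\setminus P_t}\overline\Gamma_i(t).
\end{equation}

\paragraph{Second bound.}
Let $u=t+d$, so that $h\leq u<1$. For $w\in[\ell,h]$, concavity along $\one_Y$ and \eqref{eq:edge} give
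\[
F(u\one;w)\geq\frac{1-u}{1-w}\,\varphi(w)+\frac{u-w}{1-w}\,F(\one;w)\geq(1-u)\,\psi(w)+(u-w)f(Y).
\]
Hence $w\mapsto\big(F(u\one;w)-(u-w)f(Y)\big)/(1-u)$ is a concave majorant of $\psi$ on $[\ell,h]$, and so it is at least $\widehat\psi$. Take $w=t$. By \eqref{eq:above} we have $F(v)\geq F(u\one;t)-d\sum_{i\in Y\setminus P_t}g_i(t)$, and therefore
\begin{equation}\label{eq:second}
F(v)\geq(1-t-d)\,\widehat\psi(t)+d\,f(Y)-d\sum_{i\in Y\setminus P_t}g_i(t).
\end{equation}

\paragraph{Combining the bounds.}
Put $q(t)=t(1-t)-d$. By \eqref{eq:d}, $q(t)=d^2/12-(t-1/2)^2$, so $\Exp_t q(t)=0$. We claim that
\begin{equation}\label{eq:lambda}
(1-t-d)\,\lambda(t)\geq q(t).
\end{equation}
Indeed, with $s=h-t$ we have $q(t)=ds-s^2-d^2/6$ and $1-t-d=\ell-d+s$. Four times the difference of the two sides of \eqref{eq:lambda} is thus $5s^2-(5d-\ell)s+2d^2/3$. This quadratic is positive, because $(5d-\ell)^2<0.72$ and $40d^2/3>0.79$.

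Add \eqref{eq:first} and \eqref{eq:second} with weights $1-\lambda(t)$ and $\lambda(t)$. Since $(1-t-d)\psi=(1-t)\varphi+q\psi$ and $\widehat\psi\geq\psi$, inequality \eqref{eq:lambda} shows that the terms involving $\psi$ and $\widehat\psi$ sum to
\[
(1-t)\varphi+q\psi+(1-t-d)\lambda\,(\widehat\psi-\psi)\ \geq\ (1-t)\varphi+q\widehat\psi .
\]
Thus
\[
F(v)\geq(1-t)\varphi(t)+q(t)\widehat\psi(t)+d\,f(Y)-d\sum_{i\in Y\setminus P_t}\widetilde g_i(t).
\]
Substitute this into \eqref{eq:outside} and average over $t$, whose density is $1/d$. Proposition~\ref{prop:cheb}, applied to $-\widehat\psi$, gives $\Exp_t[q\widehat\psi]\geq0$. Element $i$ lies in $P_t$ exactly when $t\in[\ell,\ell+\theta_i^+)$. So an element $i\notin Y$ contributes $\int_h^{h+\theta_i^+}g_i$. An element $i\in Y$ contributes $-\int_{\ell+\theta_i^+}^h\widetilde g_i$. This is at least $-(d-\theta_i^+)\,\bias_i(\theta_i^+)$, by Lemma~\ref{lem:average} if $\theta_i<d$ and trivially if $\theta_i=d$.
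\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
Apply Lemma~\ref{lem:up} also to the nonnegative submodular function $S\mapsto f([n]\setminus S)$, the set $[n]\setminus Y$, and the tilts $-\theta$. This replaces $F(x)$ by $F(\one-x)$ and $g_i(p)$ by $-g_i(1-p)$. After the substitution $t\to1-t$, the conclusion reads
\[
\Exp_t F(t\one-d\one_{M_t})\geq\Exp_t[t\varphi(t)]+d\,f(Y)
+\sum_{i\notin Y}(d-\theta_i^-)\,\bias_i(-\theta_i^-)-\sum_{i\in Y}\int_{\ell-\theta_i^-}^{\ell}g_i .
\]
By Proposition~\ref{prop:F},
\[
F(x(\theta,t))\geq F(t\one+d\one_{P_t})+F(t\one-d\one_{M_t})-\varphi(t).
\]
Average over $t$ and insert the two bounds. The terms in $\varphi$ cancel, and $f(Y)$ has coefficient $2d=\alpha$. The contribution of element $i$ is as follows.
\begin{itemize}
\item If $i\in Y$ and $\theta_i\geq0$, it is $-(d-\theta_i)\,\bias_i(\theta_i)$.
\item If $i\in Y$ and $\theta_i<0$, it is $-\int_\ell^hg_i-\int_{\ell+\theta_i}^\ell g_i=-(d-\theta_i)\,\bias_i(\theta_i)$.
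\item If $i\notin Y$ and $\theta_i\geq0$, it is $\int_h^{h+\theta_i}g_i+\int_\ell^hg_i=(d+\theta_i)\,\bias_i(\theta_i)$.
\item If $i\notin Y$ and $\theta_i<0$, it is $(d+\theta_i)\,\bias_i(\theta_i)$.
\end{itemize}
In every case this equals $(\theta_i-d\chi_i)\,\bias_i(\theta_i)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:envelope}}\label{sec:envelope}

\begin{proof}
Fix $\eta>0$. On the compact set of pairs $(y,w)\in[0,1]^Y\times[0,1]$ with $w\leq y_i$ for all $i\in Y$, consider the continuous function
\[
\Xi(y,w)=F(y;w)-(1-w)f(Y)+\sum_{i\in Y}\int_{y_i}^1\big(\Gamma_i(z,w)+\eta\big)\,\mathrm dz .
\]
It suffices to show that $\Xi\geq0$ and then let $\eta\to0$. Among the minimizers of $\Xi$, choose $(y,w)$ with $w$ as large as possible. If $y=\one$, then $\Xi(y,w)\geq0$ by \eqref{eq:edge}, and we are done. So suppose that $U=\{i\in Y: y_i<1\}$ is nonempty.

Let $i\in U$. We may increase $y_i$ without leaving the domain, so the right derivative of $\Xi$ in $y_i$ is nonnegative. All coordinates of the point $(y;w)$ are at least $w$, so $\partial_iF(y;w)\leq g_i(w)$. Therefore
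\[
0\leq\partial_iF(y;w)-\Gamma_i(y_i,w)-\eta\leq g_i(w)-\Gamma_i(y_i,w)-\eta,
\]
and $\Gamma_i(y_i,w)<g_i(w)$. By Proposition~\ref{prop:env}, this forces $0<w<y_i$. It also gives an open interval around $w$ on which $\Gamma_i(y_i,\cdot)<g_i$. On that same interval $\Gamma_i(z,\cdot)<g_i$ for all $z\geq y_i$, so all of these envelopes are affine there.

It follows that $w$ can move in both directions within the domain, and that near $w$ the function $\Xi(y,\cdot)$ is the sum of the concave function $F(y;\cdot)$ and an affine function. A concave function with an interior minimum is constant. Hence there is a minimizer with a larger $w$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:average}}\label{sec:average}

\begin{proof}
We drop the index $i$. Let $I=[\ell+\theta,h]$ and $J=J(\theta)=[\ell,h+\theta]$. These intervals have the same midpoint, and lengths $d-\theta$ and $d+\theta$. On $J$ write
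\[
g=\gamma+e,\qquad\text{where }\gamma=\Gamma(h+\theta,\cdot)\text{ is convex and }e\geq0 .
\]
Put $\mu=d/(h-\theta)$. At $\theta=0$, $d/3$ and $d$, this expression is less than $0.394$, $0.454$ and $0.65$, respectively. Let $\rho=0$ if $\theta\leq d/3$, and $\rho=\theta$ otherwise. For $t\in I$, let $Ag(t)$ be the average of $g$ over $[t-\rho,t+\rho]\subseteq J$, with $Ag=g$ if $\rho=0$. Define $A\gamma$ and $Ae$ in the same way.

\paragraph{A pointwise bound.}
Fix $t\in I$, so that $\ell\leq1-t\leq h-\theta$. Then $\overline\Gamma(t)$ is the expectation of $\Gamma(z,t)$ for $z=t+\sigma(1-t)$, with $\sigma$ uniform in $[0,1]$.
\begin{itemize}
\item If $\sigma\geq\mu$, then $z\geq1-(1-\mu)(h-\theta)=h+\theta$. Hence $\Gamma(z,t)\leq\gamma(t)$.
\item If $\sigma\leq\mu$, put $r=\sigma\rho/\mu$. Since $\theta\leq d\leq h/2$, we have $\theta(h-\theta)\leq d(h-d)=d\ell$, that is, $\theta\leq\mu\ell$. So $r\leq\sigma\ell\leq z-t$, and by convexity $\Gamma(z,t)\leq\big(g(t-r)+g(t+r)\big)/2$.
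\end{itemize}
Averaging over $\sigma$ gives $\overline\Gamma(t)\leq\mu\,Ag(t)+(1-\mu)\gamma(t)$. Using $\gamma(t)\leq A\gamma(t)$, $e\geq0$, and $0\leq\lambda(t)\leq(d-\theta)/4$, we obtain
\[
\widetilde g(t)\leq A\gamma(t)+\frac{d-\theta}4\,e(t)+\mu\,Ae(t).
\]

\paragraph{The convex part.}
The sum of a uniform point of $I$ and an independent uniform point of $[-\rho,\rho]$ has a density on $J$ that is symmetric about the midpoint and nonincreasing away from it. By Proposition~\ref{prop:cheb}, $\avg_IA\gamma\leq\avg_J\gamma$.

\paragraph{The excess.}
It remains to show that $\avg_I\big(\frac{d-\theta}4e+\mu\,Ae\big)\leq\avg_Je$. There are two cases.
\begin{enumerate}
\item $\theta\leq d/3$. Here $Ae=e$, and $\avg_Ie\leq\frac{d+\theta}{d-\theta}\avg_Je\leq2\avg_Je$. So it suffices that
\[
\frac{d-\theta}4+\frac d{h-\theta}\leq\frac12 .
\]
The left side is convex in $\theta$. It is less than $0.46$ at $\theta=0$, and less than $0.495$ at $\theta=d/3$.
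\item $\theta>d/3$. Here $\frac{d-\theta}4\avg_Ie\leq\frac14\int_Je$, and $Ae(t)\leq\frac1{2\theta}\int_Je$ for every $t\in I$. So it suffices that
\[
\frac{d+\theta}4+\frac{\mu(d+\theta)}{2\theta}
=\frac{d+\theta}4+\frac d{2h}\Big(\frac d\theta+\frac{d+h}{h-\theta}\Big)\leq1 .
\]
The left side is convex in $\theta$. At $\theta=d/3$ it is less than $d/3+2\cdot0.454<0.99$, and at $\theta=d$ it is less than $d/2+0.65<0.78$.
\end{enumerate}
Altogether, $\avg_I\widetilde g\leq\avg_J\gamma+\avg_Je=\bias(\theta)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:estimate}}

\begin{proof}
Let
\[
W_i=\Exp\big[\Delta_i(R(\tfrac1{16}\one))^+\big]+\Exp\big[\Delta_i(R(\tfrac{15}{16}\one))^-\big].
\]
We first show that $\sum_iW_i\leq32\,\opt$. For a set $S$, let $T=\{i\in S:\Delta_i(S)>0\}$. Removing the elements of $T$ one at a time shows that $\sum_{i\in S}\Delta_i(S)^+\leq f(S)-f(S\setminus T)\leq\opt$. Now take $S=R(\frac1{16}\one)$. Since $\Delta_i(S)$ is independent of the event $i\in S$, we get $\sum_i\Exp[\Delta_i(S)^+]\leq16\,\opt$. The negative parts are handled by passing to complements.

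Next, let $p\in[\ell-d,h+d]\subseteq[1/8,7/8]$. We can couple $R(p\one)$ so that it contains two independent copies $S,S'$ of $R(\frac1{16}\one)$. By submodularity, $\big(\Delta_i(R(p\one))^+\big)^2\leq\Delta_i(S)^+\,\Delta_i(S')^+$. Similarly, we can couple $R(p\one)$ so that it is contained in two independent copies of $R(\frac{15}{16}\one)$, which bounds the negative part. Hence
\[
\Exp\big[\Delta_i(R(p\one))^2\big]\leq W_i^2,\qquad\text{and in particular}\qquad|g_i(p)|\leq W_i .
\]

Let $c=3d/N\leq3/(4N)$ be the length of a cell, and let $g_i^\circ$ equal $g_i(p_k)$ on the $k$th cell. Since $g_i$ is monotone, $\int|g_i^\circ-g_i|\leq2cW_i$. The integral of $\widehat g_i-g_i^\circ$ over any interval is at most
\[
2c\,\max_k\Big|\sum_{j\leq k}\big(\Delta_i(R_j)-g_i(p_j)\big)\Big|
\]
in absolute value. By Lemma~\ref{lem:doob}, this quantity has expectation at most $4c\sqrt N\,W_i$. Thus $\Exp\err_i\leq6c\sqrt N\,W_i\leq4.5\,W_i/\sqrt N$. Summing over $i$ proves the lemma.
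\end{proof}

\section{Query Lower Bound for Non-Adaptive Algorithms}\label{sec:lb}

We describe a continuous instance with the right gap, discretize it, and then modify it so that one round of queries reveals only the biases.

\subsection{The hard instance}

Elements have a \emph{label} in $[-1,1]$ and a hidden \emph{side}, $+$ or $-$. Let $a,b,b'$ be independent and uniform in $[0,1]$. A random edge joins an element on side $+$ with label $Z$ to an element on side $-$ with label $Z'$, where
\[
Z=a+\max(b,b')-1,\qquad Z'=a+\min(b,b')-1 .
\]
A fractional solution is a pair of measurable functions $x,y\colon[-1,1]\to[0,1]$, one for each side. Its value is the weight of the cut plus a planted bias proportional to the label:
\[
V(x,y)=\Exp\big[x(Z)+y(Z')-2x(Z)y(Z')\big]+d\,\Exp\big[Z\,x(Z)+Z'\,y(Z')\big].
\]
A solution that sees labels but not sides has $x=y$. The next lemma is proved in Section~\ref{sec:gap}.

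\begin{lemma}\label{lem:gap}
The value $V$ has the following properties.
\begin{enumerate}
\item $V(x,y)\geq0$ for all $x,y$.
\item $V(1,0)=1+d/6$.
\item $V(x,x)\leq\alpha\,(1+d/6)$ for all $x$.
\end{enumerate}
\end{lemma}

Fix an integer $k$, and split $[-1,1]$ into $k$ intervals of equal length, called \emph{types}. A \emph{block} is a pair consisting of a type and a side, and $\cB$ is the set of the $2k$ blocks. Let $B$ and $B'$ be the blocks of the two ends of a random edge. For $j\in\cB$, put $\pi_j=(\Pr[B=j]+\Pr[B'=j])/2$, and let $\zeta_j$ be the midpoint of the type of $j$. The numbers $\pi_j$ are positive and rational; see the densities in Section~\ref{sec:gap}. A vector $x\in[0,1]^{\cB}$ describes a pair of step functions, whose value we denote by $V(x)$. Let
\[
m(x)=\sum_j\pi_jx_j,\qquad s(x)=\sum_j\pi_j\zeta_jx_j .
\]

\begin{lemma}\label{lem:hide}
For every $k$ there are $\delta\in(0,1/k]$, a smooth function $G\colon[0,1]^{\cB}\to\mathbb{R}$, and a function $G_0\colon\mathbb{R}^2\to\mathbb{R}$ such that:
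\begin{enumerate}
\item all second partial derivatives of $G$ are nonpositive;
\item $V(x)\leq G(x)\leq V(x)+3/k$ for all $x$;
\item $G(x)=G_0(m(x),s(x))$ whenever $|x_j-m(x)|\leq\delta$ for all $j$.
\end{enumerate}
\end{lemma}

We prove Lemma~\ref{lem:hide} in Section~\ref{sec:hide}. The lower bound follows from the two lemmas.

\begin{theorem}\label{thm:lb}
For every $\eps>0$ there is $c>0$ such that, for all large $n$, no non-adaptive algorithm with at most $e^{cn}$ queries is an $(\alpha+\eps)$-approximation.
\end{theorem}
\begin{proof}
Take $k=\lceil12/\eps\rceil$, and let $c=\delta^2\min_j\pi_j$. We may assume that all $\pi_jn$ are integers. Otherwise we set aside a bounded number of elements, on which the function will not depend.

Partition $[n]$ uniformly at random into sets $E_j$ of size $\pi_jn$, for $j\in\cB$. For $S\subseteq[n]$, let $x^S_j=|S\cap E_j|/|E_j|$, and define $f(S)=G(x^S)$. By Lemmas~\ref{lem:gap} and~\ref{lem:hide}, $f$ is nonnegative and submodular. Its maximum does not depend on the partition. The set of all elements on side $+$ shows that $\opt\geq1+d/6$.

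Fix the random coins of the algorithm, and with them its queries. Note that $m(x^S)=|S|/n$. By Lemma~\ref{lem:hoeffding} and a union bound, with probability at least $1-4ke^{-cn}$ every query $S$ satisfies $|x_j^S-m(x^S)|\leq\delta$ for all $j$. In that event, the answer to $S$ is $G_0(|S|/n,s(x^S))$. This number depends on the types of the elements, but not on their sides. Let $S^*$ be the output of the algorithm when all answers are given by this formula. Then $S^*$ is determined by the types, and it equals the true output with probability $1-o(1)$.

Now condition on the types. Each $E_j$ is a uniformly random subset, of prescribed size, of the elements of its type. Let $\overline x_j$ be the fraction of the elements of that type that lie in $S^*$. By Lemma~\ref{lem:hoeffding}, with probability $1-o(1)$ we have $|x^{S^*}_j-\overline x_j|\leq\delta$ for all $j$. The vector $\overline x$ is the same on both sides, and $V$ is $3$-Lipschitz in the maximum norm. Hence
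\[
f(S^*)\leq V(\overline x)+3\delta+\frac3k\leq\alpha\Big(1+\frac d6\Big)+\frac6k\leq\Big(\alpha+\frac\eps2\Big)\opt .
\]
So the expected value of the output, over the partition and the coins, is at most $(\alpha+\eps/2+o(1))\,\opt$. The same bound then holds for some fixed partition.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:hide}}\label{sec:hide}

\begin{proof}
The argument is the symmetrization of~\cite{FMV11,Von13}, applied only to the quadratic part of $V$. Replace labels by midpoints, and define
\[
H(x)=\Exp\big[x_B+x_{B'}-2x_Bx_{B'}\big]+2d\,s(x)+\frac1k .
\]
Every label is within $1/k$ of its midpoint and $2d<1$, so $V\leq H\leq V+2/k$. Write $m=m(x)$ and $u_j=x_j-m$, and let $\|u\|^2=\sum_j\pi_ju_j^2$. Since $\Exp[u_B+u_{B'}]=0$, we have $H=H_0-2Q$, where
\[
H_0(x)=2m(1-m)+2d\,s(x)+\frac1k,\qquad Q(x)=\Exp[u_Bu_{B'}],\qquad|Q|\leq\|u\|^2 .
\]
All second partial derivatives of $H$ and of $H_0$ are nonpositive.

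Fix a smooth $\kappa_0\colon\mathbb{R}\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For a small $\eta>0$, put
\[
\kappa(r)=\kappa_0\big(1+\eta\ln(r/\eta)\big),\qquad \kappa(0)=0,\qquad\delta=\eta e^{-1/\eta}.
\]
Then $\kappa=0$ on $[0,\delta]$ and $\kappa=1$ on $[\eta,\infty)$. Moreover $|r\kappa'(r)|$ and $|r^2\kappa''(r)|$ are $O(\eta)$. Here and below, the hidden constants depend only on $k$.

Let $K(x)=\kappa(\|u\|)$, which is a smooth function of $x$. The Hessian of $H_0-2KQ$ is
\[
K\,\nabla^2H+(1-K)\,\nabla^2H_0-2\big(\nabla K\,\nabla Q^{\mathsf T}+\nabla Q\,\nabla K^{\mathsf T}+Q\,\nabla^2K\big).
\]
The first two terms are entrywise nonpositive. For $u\neq0$ we have $\nabla K=O(\eta/\|u\|)$, $\nabla^2K=O(\eta/\|u\|^2)$, $\nabla Q=O(\|u\|)$ and $Q=O(\|u\|^2)$. So all entries of the last term are $O(\eta)$. The Hessian of $m(1-m)$ has entries $-2\pi_j\pi_{j'}$. Therefore, for a suitable $\Lambda=O(\eta)$, the function
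\[
G=H_0-2KQ+\Lambda\,m(1-m)+2\eta^2
\]
satisfies item~1.

Since $K=1$ unless $\|u\|<\eta$, we have $|(1-K)Q|\leq\eta^2$. Hence $0\leq G-H\leq4\eta^2+\Lambda/4$. For small $\eta$ this gives item~2, and also $\delta\leq1/k$. Finally, if $|u_j|\leq\delta$ for all $j$, then $K=0$, and $G$ depends only on $m(x)$ and $s(x)$.
\end{proof}

\section{Analysis for the gap of the hard instance}\label{sec:gap}

This section proves Lemma~\ref{lem:gap}. Given $(Z,Z')=(z,z')$, the variable $a$ ranges over $[z^+,1-(z')^-]$. So the joint density of $(Z,Z')$ on $z>z'$ is
\[
p(z,z')=2\big(1-z^+-(z')^-\big)^+ .
\]
The density of $Z$ is $(1-|z|)(1+z)$ on $[-1,1]$, and $(Z,Z')$ has the same law as $(-Z',-Z)$.

\subsection{Nonnegativity}

\begin{proof}[Proof of Lemma~\ref{lem:gap}, item 1]
We show that the planted bias can be produced by orienting the edges. Define
\[
\omega(z,z')=\begin{cases}
(9z-8z'-3)/2&\text{if }z>z'>0,\\
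6(z-z')-2&\text{if }z>0>z',\\
(8z-9z'-3)/2&\text{if }0>z>z'.
\end{cases}
\]
In the middle case $z-z'\leq1$ on the support of $p$. Hence $|\omega|\leq4<1/d$ almost surely. We claim that $\Exp[\omega\mid Z]=Z$. For $z>0$,
\begin{align*}
\int p(z,z')\,\omega(z,z')\,\mathrm dz'
&=\int_0^z(1-z)(9z-8z'-3)\,\mathrm dz'+\int_0^{1-z}2(1-z-r)(6z+6r-2)\,\mathrm dr\\
&=(1-z)(5z^2-3z)+4z(1-z)^2=z\,(1-z)(1+z),
\end{align*}
as required. For $z<0$, the conditional density of $Z'$ is proportional to $1+z'$ on $[-1,z]$, and its mean is $(2z-1)/3$. So the conditional mean of $\omega$ is $\big(8z-3(2z-1)-3\big)/2=z$.

Since $\omega(z,z')=\omega(-z',-z)$, symmetry also gives $\Exp[\omega\mid Z']=-Z'$. Writing $x$ for $x(Z)$ and $y$ for $y(Z')$, we conclude that
\[
V=\Exp\big[x+y-2xy+d\,\omega\,(x-y)\big]=\Exp\big[(1+d\omega)\,x(1-y)+(1-d\omega)\,y(1-x)\big]\geq0 .\qedhere
\]
\end{proof}

\subsection{The gap}

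\begin{proof}[Proof of Lemma~\ref{lem:gap}, items 2 and 3]
We have $\Exp Z=\frac12+\frac23-1=\frac16$, so $V(1,0)=1+d/6$.

For item~3, write $x=\frac12+v$, and let $\overline v(a)=\Exp_b\,v(a+b-1)$. The expression for $V(x,x)$ is symmetric in the two ends of the edge, so we may replace $(Z,Z')$ by $(a+b-1,\,a+b'-1)$. These two labels are independent given $a$, and each has mean zero. Thus
\[
V(x,x)=\frac12-2\Exp\big[\overline v(a)^2\big]+2d\,\Exp\big[(a+b-1)\,v(a+b-1)\big].
\]
By the symmetry between $a$ and $b$, the last expectation equals $2\Exp\big[(a-\frac12)\,\overline v(a)\big]$. Completing the square,
\[
V(x,x)=\frac12+2d^2\,\Exp\Big[\Big(a-\frac12\Big)^2\Big]-2\Exp\Big[\Big(\overline v(a)-d\Big(a-\frac12\Big)\Big)^2\Big]\leq\frac12+\frac{d^2}6 .
\]
By \eqref{eq:d}, $\frac12+\frac{d^2}6=2d+\frac{d^2}3=\alpha\,(1+d/6)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:theorem}

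\begin{proof}
The constant $\alpha=2d$ of Section~\ref{sec:prelims} equals $2\sqrt{39}-12$. Theorem~\ref{thm:alg} gives a non-adaptive $(\alpha-\eps)$-approximation with $O(n/\eps^2)$ queries. Theorem~\ref{thm:lb} shows that a non-adaptive $(\alpha+\eps)$-approximation needs more than $e^{cn}$ queries, where $c>0$ depends only on $\eps$.
\end{proof}

\section*{Open Questions}

The optimal ratio is now known for one round, and by~\cite{EN26} it tends to $1/2$ exponentially fast as the number of rounds grows. What is its exact value for \emph{two} rounds?

Our analysis averages over the shift $t$, and an individual shift carries no guarantee. Can a non-adaptive algorithm reach $\alpha-\eps$ \emph{with high probability}, or even \emph{deterministically}?

\end{document}
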